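# Continuity up to the boundary and failure of the Wiener criterion for porous medium systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the boundary regularity theory of the porous medium equation does not extend to vector-valued solutions. For every exponent $q\neq1$ and in all large dimensions, we construct a bounded solution of $\partial_t(|u|^{q-1}u)=\Delta u$ with two components and continuous Cauchy–Dirichlet data that becomes discontinuous at a boundary point, although the domain satisfies the geometric density condition. On the other hand, we prove continuity up to the lateral boundary for all exponents and dimensions under a spectral condition, which holds in convex domains and in $C^1$ domains. The examples show that this condition is asymptotically sharp in high dimensions.

## 1. Introduction

This paper is concerned with bounded solutions $u\colon\Omega_T\to\mathbb R^N$ of the porous medium system
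$$
\partial_t\big(|u|^{q-1}u\big)-\Delta u=0\ \text{ in }\Omega_T=\Omega\times(0,T),\qquad u=g\ \text{ on }\partial\Omega\times(0,T).\tag{1.1}
$$
Here $\Omega\subset\mathbb R^n$ is open and bounded, $n\ge2$ and $q\in(0,\infty)$. The system is degenerate for $q<1$ and singular for $q>1$.

For $N=1$, solutions attain continuous boundary values under mild assumptions on $\Omega$. A standard one is the geometric density condition
$$
|B_r(x_o)\setminus\Omega|\ge\alpha_*|B_r(x_o)|\quad\text{for all }x_o\in\partial\Omega,\ r\le r_o,\tag{1.2}
$$
with $\alpha_*,r_o>0$. DiBenedetto [DB] treated the degenerate case. Moring and Schätzler [MS] proved continuity under (1.2) for signed solutions and all $q$, also in the presence of an obstacle. For positive data and $q<1$, the regular lateral points are characterized by the classical Wiener criterion [BBGS]. See [AP] for a recent Wiener criterion for the $p$-parabolic equation.

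Much less is known for $N\ge2$. The gradient is higher integrable in the interior [BDKS, BDS]. For $q<1$ this holds up to the boundary whenever the complement of $\Omega$ is uniformly thick [MSSS]. Hölder estimates for related systems with nonnegative components were obtained in [KMV, KL]. Since $|u|$ is a subsolution of the scalar equation, zero boundary values are attained as in the scalar case. For nonzero data this gives only an upper bound on $|u|$.

We show that boundary regularity for (1.1) is governed by a quantity different from capacity. For $x_o\in\partial\Omega$, let $\lambda(x_o,r)$ be the first Dirichlet eigenvalue of the Laplace–Beltrami operator on
$$\{\omega\in S^{n-1}:x_o+r\omega\in\Omega\}.$$
For a half-space it equals $n-1$. We write $Q_r(x_o,t_o)=B_r(x_o)\times(t_o-r^2,t_o)$. Our main results are the following.

**Theorem 1.1.** *Let $n\ge2$, $N\ge1$ and $q>0$. There is $\varepsilon_o=\varepsilon_o(n,q)>0$ such that the following holds for every bounded weak solution of (1.1) with $g\in C(\overline{\Omega_T})$.*

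1. *If $\liminf_{r\to0}\lambda(x_o,r)>n-1-\varepsilon_o$, then for every $t_o\in(0,T]$*
$$
\lim_{r\to0}r^{-n-2}\iint_{Q_r(x_o,t_o)\cap\Omega_T}|u-g(x_o,t_o)|^2\,dx\,dt=0.\tag{1.3}
$$
2. *If $\lambda(x_o,r)\ge n-1-\varepsilon_o$ for all $x_o\in\partial\Omega$ and $r\le r_o$, then $u$ is continuous in $\overline\Omega\times(0,T]$ and equals $g$ on the lateral boundary.*

Part (2) covers convex domains, $C^1$ domains and Lipschitz domains with small constant.

**Theorem 1.2.** *Let $q\in(0,\infty)\setminus\{1\}$, $\gamma\in(0,1)$ and $e=(1,0)$. For every $n\ge n_o(q,\gamma)$ there are a cone $\mathcal C\subset\mathbb R^n$ and a bounded nonconstant map $v\in C(\overline{\mathcal C},\mathbb R^2)$, with $v=e$ on $\partial\mathcal C$, such that the following holds.*

1. *The complement of $\mathcal C$ is a finite union of closed convex circular cones with nonempty interior that meet only at their common vertex $0$. In particular, $\Omega=\mathcal C\cap B_1$ satisfies (1.2). Moreover, $\lambda(0,r)\ge\gamma(n-1)$ for $r<1$.*
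2. *The map $u(x,t)=v(x/\sqrt{T-t})$ is a bounded weak solution of (1.1) with initial and lateral datum $g\in C(\overline{\Omega_T})$. It extends continuously to $\overline{\Omega_T}\setminus\{(0,T)\}$. At $(0,T)$ it is discontinuous, and (1.3) fails.*

### 1.1. Strategy

If $\lambda(0,r)\ge n-1$, then Hardy's inequality at the origin holds with constant $n^2/4$. This is exactly the constant needed to use the scale invariant weight $|x|^{-n}$ in the energy estimate. A time-dependent correction of this weight gives decay, and hence Theorem 1.1. The argument is in the spirit of Maz'ya's weighted positivity [Ma].

For Theorem 1.2 we remove many thin cones from $\mathbb R^n$. By the homogenization mechanism of Cioranescu and Murat [CM], the Dirichlet condition turns into a Hardy potential, and radial self-similar solutions of the limit system solve an ordinary differential equation.

For large $n$ this equation is almost of first order. The modulus and the direction of the solution are then transported with speeds that vanish at different radii, because $q\ne1$. Near the radius belonging to the direction, we construct a layer in which the direction turns almost once around the circle. The strength of the potential is selected by a Hermite eigenvalue problem, much as smoothness selects the self-similar profiles of Burgers' equation [EF]. We prove that the profile is nondegenerate and return to a genuine cone by a degree argument.

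### 1.2. On the notion of solution

We use the standard energy solutions, with lateral values attained in the Sobolev sense. The singularity in Theorem 1.2 forms as $t\uparrow T$, so it is present in every continuation of $u$ beyond $T$.

### 1.3. Novelty and significance

Every boundary point of the domain in Theorem 1.2 is regular for the Laplacian. Thus the Wiener criterion and the lateral estimate of [MS] both fail for systems, already for the model system without obstacle and with data that are constant near the singular point. Neither $N\ge2$ nor $q\ne1$ can be dropped. The theorem also shows that $n-1$ in Theorem 1.1 (1) cannot be replaced by $\gamma(n-1)$ for any fixed $\gamma<1$. To our knowledge, Theorem 1.1 is new for general nonzero data even in a ball.

Irregular conical points are known for fourth order elliptic equations [MN], and self-similar singularities are known for general quasilinear parabolic systems [Mo]. In contrast with the latter, bounded solutions of (1.1) are always continuous in the interior. We include a short proof along the lines of [DF] and claim no novelty for this fact.

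Our construction gives no explicit $n_o$, and the cone is not Lipschitz at its vertex. Low dimensions and general Lipschitz domains remain open.

## 2. Definition and some properties of solutions

### 2.1. Notation

We write $\beta(u)=|u|^{q-1}u$ and $\Phi(u)=|u|^{q+1}/(q+1)$, and set
$$\mathfrak b[u,a]=\Phi(a)-\Phi(u)-\beta(u)\cdot(a-u).$$
Let $|u|\le M$ and $0<\mu\le|a|\le M$. Taylor's formula and strict convexity give, with $C=C(q,\mu,M)$,
$$
\tfrac1C|u-a|^2\le\mathfrak b[u,a]\le C|u-a|^2,\qquad|\beta(u)-\beta(a)-\beta'(a)(u-a)|\le C|u-a|^2.\tag{2.1}
$$
The matrix $\beta'(a)$ is symmetric and positive definite. The system is invariant under $u\mapsto k^{-1}u(rx,k^{q-1}r^2t)$.

### 2.2. Definition of solutions

**Definition 2.1.** A bounded weak solution of (1.1) with datum $g\in L^2(0,T;H^1(\Omega))$ is a map $u\in L^\infty(\Omega_T)$ such that $u-g\in L^2(0,T;H^1_0(\Omega))$ and $\partial_t\beta(u)=\Delta u$ in the sense of distributions.

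### 2.3. Energy identities and truncations

We use two pairs of functions:
$$
\Psi(u)=u-a,\quad H(u)=\mathfrak b[u,a];\qquad\qquad\Psi(u)=f(|u|)\frac u{|u|},\quad H(u)=q\int_0^{|u|}s^{q-1}f(s)\,ds.
$$
Here $f$ is Lipschitz, nondecreasing and zero near $0$. In both cases $H$ is a convex function of $\beta(u)$ with gradient $\Psi(u)$. The chain rule of Alt and Luckhaus [AL, Lemma 1.5], which follows by applying convexity to forward and backward time differences, gives
$$
\frac d{dt}\int_\Omega H(u)\zeta\,dx+\int_\Omega\nabla u:\nabla(\Psi(u)\zeta)\,dx=\int_\Omega H(u)\partial_t\zeta\,dx\tag{2.2}
$$
for smooth $\zeta\ge0$ with $\Psi(u)\zeta\in L^2(0,T;H_0^1(\Omega))$.

Let $k>0$ and $f\uparrow\chi_{(k,\infty)}$. It follows that $w=\max\{|u|,k\}^q$ is a subsolution of
$$
\partial_tw-\operatorname{div}(A\nabla w)=0,\qquad A=\tfrac1q\max\{|u|,k\}^{1-q},\tag{2.3}
$$
which we regard as a linear, uniformly parabolic equation. If $|g|\le k$ in $Q_r\cap\Omega_T$, then the extension of $w$ by $k^q$ is a subsolution in all of $Q_r$.

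We use two classical facts about such equations [Tr]. The supremum over $Q_{r/2}$ of a nonnegative subsolution is bounded by a constant times its $L^2$ mean over $Q_r$. The infimum of a nonnegative supersolution over an interior cylinder is at least a constant times its mean over an earlier interior cylinder (the weak Harnack inequality).

## 3. Auxiliary results

### 3.1. Tools for local solutions

**Lemma 3.1.** *Let $u$ be a weak solution in $Q_r$ with $|u|\le M$, and let $0<\mu\le|a|\le M$. There are $\varepsilon_1,C>0$, depending on $n,N,q,\mu,M$, such that $r^{-n-2}\iint_{Q_r}|u-a|^2\le\varepsilon^2\le\varepsilon_1^2$ implies $|u-a|\le C\varepsilon$ a.e. in $Q_{r/2}$.*

*Proof.* We use the usual blow-up argument, cf. [BRZ]. Let $r=1$ and take a sequence with $\varepsilon_k\to0$ and $a_k\to a$. By (2.1) and (2.2), $v_k=(u_k-a_k)/\varepsilon_k$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{2+4/n}$ on $Q_{1/2}$.

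The function $(\beta(u_k)-\beta(a_k))/\varepsilon_k$ has time derivative bounded in $L^2H^{-1}$. It differs from $\beta'(a_k)v_k$ by at most $C\min\{|v_k|,\varepsilon_k|v_k|^2\}$, which tends to zero in $L^2$. Hence a subsequence of $v_k$ converges in $L^2(Q_{1/2})$ to a solution of $\beta'(a)\partial_tv=\Delta v$. This system decouples into heat equations.

Consequently there is $\theta$ such that, for small $\varepsilon$, the hypothesis holds again in $Q_{\theta r}$, with $\varepsilon/2$ in place of $\varepsilon$ and a new constant within $C\varepsilon$ of $a$. We iterate this at every Lebesgue point in $Q_{r/2}$. ∎

**Lemma 3.2.** *Bounded weak solutions are continuous in $\Omega\times(0,T]$.*

*Proof.* Suppose first that $u_k$ are uniformly bounded solutions in $Q_{1/2}$ such that $|u_k|$ converges in measure to a constant. By (2.2) with $a=0$,
$$\iint|\nabla u_k|^2\zeta=\iint\tfrac q{q+1}|u_k|^{q+1}\partial_t\zeta+\tfrac12|u_k|^2\Delta\zeta\to0\qquad\text{for }\zeta\in C_0^\infty(Q_{1/2}).$$
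By Poincaré's inequality and the equation, a subsequence converges in $L^2$ to a constant vector.

Now fix $\mu>0$, and let $u$ be a solution in $Q_1$ with $M=\sup_{Q_1}|u|\ge\mu$. The observation above and Lemma 3.1 give $\nu>0$ such that $|\{|u|<M-\nu\}\cap Q_{1/2}|<\nu$ implies $\operatorname{osc}_{Q_{1/4}}u\le\mu$.

If this measure condition fails, we apply the weak Harnack inequality to $M^q-\max\{|u|,M/2\}^q$. This gives $|u|\le M-\nu'$ in some $Q_{\theta}$. The constants $\nu,\nu',\theta$ depend only on $n,N,q,\mu,\|u\|_\infty$. After a bounded number of steps the oscillation is therefore at most $2\mu$. ∎

### 3.2. A weighted inequality near the boundary

Fix a smooth cutoff function $\eta=\eta_1(x)\eta_2(t)$ that is positive in $Q_1$, equals $1$ in $Q_{1/2}$ and vanishes on the parabolic boundary of $Q_1$, with $\eta_2$ nondecreasing.

**Lemma 3.3.** *Given $0<\rho_1\le\rho_2$, there are $\varepsilon_o,b,C>0$, depending only on $n,\rho_1,\rho_2$, with the following property. Suppose that $\lambda(0,r)\ge n-1-\varepsilon_o$ for $r\le1$. Then for each $\theta\in(0,\frac12)$ there is a smooth positive function $w$ on $\overline{Q_1}$ such that $\zeta=w\eta$ satisfies*
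$$
\theta^{-n-2-b}\iint_{Q_\theta}|\psi|^2\le C\iint_{Q_1}\Big[\nabla\psi:\nabla(\psi\zeta^2)-\rho|\psi|^2\partial_t\zeta^2\Big]+C\iint_{Q_1}|\psi|^2 .
$$
*This holds for every measurable $\rho$ with values in $[\rho_1,\rho_2]$ and every $\psi\in L^2(-1,0;H^1(B_1))$ with $\eta_1\psi(t)\in H_0^1(\Omega\cap B_1)$ for a.e. $t$. The two constants $C$ may differ.*

*Proof.* Let $\mu=(n+b)/2$ with $b\le1$, and set
$$\sigma=\frac{\theta^2-t}{|x|^2},\qquad w=|x|^{-\mu}e^{k(\sigma)}.$$
We choose the smooth function $k$ as follows, with $\sigma_1$ small and $\sigma_2$ large:

- $k'=1$ on $[0,\sigma_1]$, and $0\le k'\le1$ on $[\sigma_1,2\sigma_1]$;
- $k'=0$ on $[2\sigma_1,\sigma_2]$;
- $-\mu/(2\sigma)\le k'\le0$ on $[\sigma_2,2\sigma_2]$, and $k'=-\mu/(2\sigma)$ on $[2\sigma_2,\infty)$.

Near $x=0$, the function $w$ is a multiple of $(\theta^2-t)^{-\mu/2}$, so it is smooth. Outside $Q_{1/2}$, it is bounded in $C^1$ independently of $\theta$.

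We have $\nabla\psi:\nabla(\psi\zeta^2)=|\nabla(\psi\zeta)|^2-|\psi|^2|\nabla\zeta|^2$. Put $s=\log|x|$ and $\varphi=|x|^{(n-2)/2}\psi\zeta$. We use the eigenvalue bound on each sphere and the identity $\frac{(n-2)^2}4+n-1=\frac{n^2}4$. Up to an error $C\iint|\psi|^2$ caused by $\eta$, the integral of the bracket is at least
$$
\iiint|\partial_s\varphi|^2+\Big(\tfrac{n^2}4-\mu^2-\varepsilon_o+2k'\big[\rho-2\sigma(\mu+\sigma k')\big]\Big)|\varphi|^2\,ds\,d\omega\,dt.
$$
For suitable $\sigma_1,\sigma_2$, the term $2k'[\dots]$ is nonnegative, and it is bounded below by a positive constant unless $\sigma_1\le\sigma\le2\sigma_2$. For each $t$, this exceptional set is an $s$-interval of fixed length.

By the one-dimensional Poincaré inequality, the expression therefore controls $\iiint|\varphi|^2=\iint|\psi|^2\zeta^2|x|^{-2}$, provided $b$ and $\varepsilon_o$ are small. Finally, $\zeta^2|x|^{-2}\ge\theta^{-n-2-b}/C$ in $Q_\theta$. ∎

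## 4. Continuity up to the lateral boundary

Let $z_o=(x_o,t_o)$ and $g_o=g(z_o)$, and assume that $\lambda(x_o,r)\ge n-1-\varepsilon_o$ for small $r$. Lemma 3.3 will be applied only with $\rho_1,\rho_2$ depending on $q$. This fixes $\varepsilon_o(n,q)$.

### 4.1. Reduction of the modulus

We claim that for every $\mu>0$ there is $r>0$ such that
$$
|u|\le|g_o|+\mu\quad\text{in }Q_r(z_o)\cap\Omega_T.\tag{4.1}
$$
Start with a cylinder in which $|g-g_o|\le\mu/2$, and suppose that the supremum $M$ of $|u|$ in it exceeds $|g_o|+\mu$. Then $k=M-\mu/2$ is at least $M/2$ and at least $\sup|g|$. We rescale so that $k=1$ and these bounds hold in $Q_1$.

Use (2.2) with $f(s)=(s-1)_+$ and $\zeta^2$ in place of $\zeta$. For $\psi=(|u|-1)_+$ we have $H(u)=\rho\psi^2$, where $\rho$ lies between two positive constants depending on $q$. Thus the bracket in Lemma 3.3 has nonpositive integral, and the mean of $\psi^2$ over $Q_\theta$ is at most $C\theta^b$.

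The supremum estimate for (2.3) now gives $|u|\le M-\mu/4$ in a smaller cylinder, in the original variables. Finitely many repetitions prove (4.1).

### 4.2. Decay of the mean oscillation away from zero

Let $g_o\ne0$. After rescaling, we may assume that $|g_o|=1$ and that $|u|\le2$ and $|g-g_o|\le\omega\le1$ in $Q_1\cap\Omega_T$. All spatial integrals are taken over $\Omega\cap B_1$. Set
$$E(r)=r^{-n-2}\iint_{Q_r}|u-g_o|^2.$$
We prove that for fixed $\theta$
$$
E(\theta)\le C\theta^bE(1)+o(1)\qquad\text{as }\omega\to0,\text{ uniformly in }u\text{ and }\Omega.\tag{4.2}
$$

Let $h(\cdot,t)$ be harmonic in $\Omega\cap B_1$ with boundary values $g(\cdot,t)-g_o$. Then $|h|\le\omega$. The map $\varphi=u-g_o-h$ vanishes on $\partial\Omega\cap B_1$ and satisfies $\partial_t\beta(u)=\Delta\varphi$. With $\tau=\sqrt\omega$, we use the reversed form of the exponential mollification of [KiL]:
$$
\psi(t)=\frac1\tau\int_t^0e^{(t-s)/\tau}\varphi(s)\,ds,\qquad v=g_o+\psi.
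$$
Then $|\psi|\le4$, $\psi(0)=0$ and $-\tau\partial_t\psi=\varphi-\psi=u-v-h$.

Test the equation with $\psi\zeta^2$, where $\zeta$ is from Lemma 3.3. Writing $\beta(u)=\beta(v)+(\beta(u)-\beta(v))$ and $\varphi=\psi-\tau\partial_t\psi$, and integrating by parts, we obtain
$$
\begin{aligned}
&\iint\nabla\psi:\nabla(\psi\zeta^2)+\frac\tau2\iint|\nabla\psi|^2\partial_t\zeta^2+\frac1\tau\iint(\beta(u)-\beta(v))\cdot(u-v-h)\zeta^2\\
&\quad=\iint\big[\beta(u)\cdot\psi-\Phi(v)+\Phi(g_o)\big]\partial_t\zeta^2+\iint(\varphi-\psi)\cdot\big(\nabla\psi\nabla\zeta^2+\psi\Delta\zeta^2\big).
\end{aligned}\tag{4.3}
$$
The term containing $h$ is $O(\sqrt\omega)$, and $\partial_t\zeta^2\ge-C_\theta\zeta^2$. For small $\omega$, Young's inequality gives
$$\iint|\nabla\psi|^2\zeta^2+\frac1\tau\iint(\beta(u)-\beta(v))\cdot(u-v)\zeta^2\le C_\theta.$$
Hence $\|u-v\|_{L^2}$ and $\|\varphi-\psi\|_{L^2}$ are $o(1)$.

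The square bracket in (4.3) therefore differs from $\rho|\psi|^2$ by $o(1)$ in $L^1$, where $\rho=\mathfrak b[u,g_o]/|u-g_o|^2$ is controlled by (2.1). So the integral of the bracket in Lemma 3.3 is at most $o(1)$, and (4.2) follows.

### 4.3. Proof of Theorem 1.1

If $g_o=0$, then (1.3) follows from (4.1). Otherwise, fix $\theta$ with $C\theta^b\le\frac12$. Rescaling (4.2) gives $E(\theta r)\le\frac12E(r)+o(1)$ as $r\to0$. This proves (1).

Under the hypothesis of (2), these arguments show that (4.1) and (1.3) hold uniformly on compact subsets of $\partial\Omega\times(0,T]$. Fix $\mu>0$. Given $(x,t)$, let $x_o$ be a boundary point nearest to $x$, and suppose that $d=|x-x_o|$ is small.

If $|g(x_o,t)|\le\mu$, then $|u(x,t)|\le2\mu$ by (4.1). Otherwise we apply Lemma 3.1 in $Q_d(x,t)\subset Q_{2d}(x_o,t)$ and obtain $|u(x,t)-g(x_o,t)|\le\mu$. Together with Lemma 3.2, this proves (2). ∎

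**Remark 4.1.** The proof is local. Continuity at a boundary point requires the assumptions on $\Omega$ and $g$ only in a neighborhood of that point.

## 5. A radial profile for the homogenized system

From now on $q\ne1$ and $N=2$. We study
$$
\Delta U-\tfrac12\,y\cdot\nabla\beta(U)=\frac V{|y|^2}(U-e)\qquad\text{in }\mathbb R^n.\tag{5.1}
$$

### 5.1. Notation and two linear lemmas

Fix an odd integer $j\ge1$ and put
$$
c=\frac2{2j+1},\qquad\delta_o=jc=1-\frac c2,\qquad\varepsilon=(n-2)^{-1/2},\qquad\kappa=\frac1{\log n}.
$$
Let $P$ be the rescaled Hermite polynomial of degree $j$ with $P''-c\xi P'+\delta_oP=0$ and $P'(0)=1$.

In this section, constants depend only on $q$ and $j$ unless stated otherwise, and $o(1)$ refers to $n\to\infty$. We write $O(\kappa^\infty)$ for a quantity that is $O(\kappa^k)$ for every $k$. Every positive power of $\varepsilon$ is of this kind. The supremum norm is denoted by $\|\cdot\|$.

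Write $V=(n-2)\delta$, $Y=|y|^2/(2n-4)$, $s=\log|y|+\mathrm{const}$ and $\xi=s/\varepsilon$. A prime denotes $d/d\xi$. For a radial map $U=-h(\cos\vartheta,\sin\vartheta)$, put $z=Yh^{q-1}$. Then (5.1) becomes
$$
\varepsilon^2h_{ss}+(1-qz)h_s-\delta(h-1)=h\vartheta'^2+\delta(1+\cos\vartheta),\tag{5.2}
$$
$$
\vartheta''-B_o\vartheta'+\frac\delta h\sin\vartheta=0,\qquad B_o=\frac{z-1}\varepsilon-\frac{2h'}h.\tag{5.3}
$$
In terms of $X=\tan(\vartheta/2)$, equation (5.3) reads
$$
X''-(B_o+X\vartheta')X'+\frac\delta hX=0.\tag{5.4}
$$
With $s_*=-\frac12\log q\ne0$, we define
$$
I=\{|s|\le\kappa\},\qquad J=\{|s-s_*|\le|s_*|/2\},
$$
$$
m=\min\{\max\{1,|\xi|\},\kappa/\varepsilon\},\qquad\sigma=\min\{1,\kappa^{-2}m^{-1/5}\}.
$$
Note that $\sigma=O(\kappa^\infty)$ for $|s|\ge\kappa/2$, and that $\int_I\sigma m^{1/20}\,ds=O(\kappa^\infty)$.

**Lemma 5.1.** *Let $z=e^{2s}(1+O(\kappa))$ be continuous, let $\mu\ge\frac12$, and let $F$ be bounded and continuous. Then*
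$$\varepsilon^2\eta_{ss}+(1-qz)\eta_s-\mu\eta=F$$
*has a unique bounded solution on $\mathbb R$, and $F\ge0$ implies $\eta\le0$. Moreover:*

*(a) With $I(s)=\{\tilde s\in I:\operatorname{sgn}(q-1)(\tilde s-s)\le\varepsilon\}$, we have, uniformly in $\mu$,*
$$|\eta(s)|\le\frac{1}{|q-1|}\int_{I(s)}|F|\,d\tilde s+o(1)\int_I|F|\,d\tilde s+2\sup_{\mathbb R\setminus I}|F|.$$

*(b) If $|F|+\mu|\eta|\le C$ and $s\notin J$, then $\eta_s(s)$ equals an average of $(F+\mu\eta)/(1-qz)$ over $[s-\varepsilon,s+\varepsilon]$, up to an error $O(\kappa^\infty)/(1+z)$.*

*Proof.* The function $(1-qz)\operatorname{sgn}s$ is bounded above, so $\cosh(as)$ is a strict supersolution for small $a>0$. This gives the comparison principle for bounded functions. Existence follows by exhaustion.

For (a), let $q>1$; the other case follows by reflecting the construction. On $3I$ we have $b:=qz-1=q-1+o(1)$. For $s\ge-3\kappa$ put
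$$v(s)=\varepsilon^{-2}\int_{I\cap(s,\infty)}|F(\tilde s)|\exp\Big(-\varepsilon^{-2}\int_s^{\tilde s}b\Big)d\tilde s,$$
so that $\varepsilon^2v_s-bv=-\chi_I|F|$. We cut $v$ off to zero on $[-3\kappa,-2\kappa]$, where it is exponentially small compared with $\int_I|F|$. Then
$$\int_{-\infty}^sv+\varepsilon\int_I|F|+2\sup_{\mathbb R\setminus I}|F|$$
is an upper barrier for $\pm\eta$. Fubini's theorem gives (a).

For (b), note that $|1-qz|\ge(1+z)/C$ near $s$. On either side of $s$, at a distance between $\varepsilon/2$ and $\varepsilon$, there is a point where $|\eta_s|\le C/\varepsilon$. We integrate the first order equation for $\eta_s$ from such a point, in the direction in which it is damped. The initial value is then multiplied by at most $\exp(-(1+z)/(C\varepsilon))$. ∎

**Lemma 5.2.** *Let $b$ be continuous and nonincreasing, and let $\frac12\le a\le1$. If $(af')'+baf'=G$ on $\mathbb R$, then $\|f'\|^2\le C\|f\|\|G\|$ with an absolute constant.*

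*Proof.* Suppose that $b(\xi)\ge0$, and let $l>0$. There is a point in $[\xi-l,\xi]$ where $|f'|\le2\|f\|/l$. Integrating from it, and using $b\ge0$ on this interval, gives $|af'(\xi)|\le2\|f\|/l+l\|G\|$. If $b(\xi)<0$, we use $[\xi,\xi+l]$ instead. It remains to optimize in $l$. ∎

### 5.2. Construction of the profile

**Proposition 5.3.** *For large $n$ there are $\delta$ and a smooth solution of (5.2)–(5.3) on $\mathbb R$ with $|\vartheta|<\pi$ and $z=e^{2s}(h/h(0))^{q-1}$. It has the following properties, where $p=X'/X$ and $\xi_o$ is a constant.*

*(i) $\delta\to\delta_o$ and $\|\vartheta'\|\to0$, and $X/\kappa\to P$ in $C^1_{\rm loc}$ as functions of $\xi$.*

*(ii) $0\le1-h=O(\kappa^\infty)$ on $\mathbb R$, and $(1+z)|h_s|=O(\kappa^\infty)$ outside $I$. Uniformly on $\mathbb R$,*
$$(1-q)h_s=\delta(1+\cos\vartheta)+o(1),\qquad z_s/z=2-\delta(1+\cos\vartheta)+o(1)>0.$$

*(iii) $1+\cos\vartheta\le C\sigma$ on $\mathbb R$, and $|X|\le C\kappa m^C$ on $I$. For $|\xi|\ge\xi_o$,*
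$$|X|\ge\kappa/C,\qquad\vartheta'=p\sin\vartheta,\qquad0<p\operatorname{sgn}\xi\le C/|B_o|\le C/m.$$
*If in addition $s\in2I$, then $B_op=\delta+O(1/|\xi|)+o(1)$.*

*Proof.* Put $c_\delta=2-2\delta$. For a small $\omega>0$, let $\mathcal K$ be the set of $(\delta,h,B)\in\mathbb R\times C^1(\mathbb R)\times C(\mathbb R)$ that satisfy the following conditions:

- $|\delta-\delta_o|\le c/8$, so that $c_\delta\in[\frac34c,\frac54c]$;
- $1-\kappa\le h\le1$ on $\mathbb R$, and $|h_s|\le\kappa$ on $J$;
- $|B-c_\delta\xi|\le\omega$ for $|\xi|\le1/\omega$, and $B\operatorname{sgn}\xi\ge cm/4$ for $|\xi|\ge1$;
- $|B|\le3m$ on $I$, and $|B|\le3(1+e^{2s})/\varepsilon$ on $\mathbb R$.

This set is nonempty, convex and closed under locally uniform convergence of $h,h_s,B$. We construct a map of $\mathcal K$ into itself.

*Step 1: the direction.* Consider
$$X''-BX'+\frac\nu hX=0,\qquad|\nu-jc_\delta|\le d,\tag{5.5}$$
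with $d\le c/8$. Then $\frac13\le\nu/h\le2$. For large $\xi_o$ we have $B\ge4$ on $[\xi_o,\infty)$. By contraction, the Riccati equation
$$
p(\xi)=\int_\xi^\infty\Big(\frac\nu h+p^2\Big)\exp\Big(-\int_\xi^{\tilde\xi}B\Big)\,d\tilde\xi\tag{5.6}
$$
has a unique solution there with $0\le p\le1$. It is increasing in $\nu$ and depends continuously on $(\nu,h,B)$. From (5.6) we read off
$$
p(\xi)\le\frac3{\inf_{[\xi,\infty)}B},\qquad\text{and}\qquad p(\xi)\ge\frac1{10\xi}\quad\text{for }\xi_o\le\xi\le\frac\kappa\varepsilon-1.\tag{5.7}
$$
Let $X_+$ solve (5.5) with $X_+(\xi_o)=1$ and $X_+'/X_+=p$ on $[\xi_o,\infty)$. Define $X_-$ in the same way from the left.

In the model case $h=1$, $B=c_\delta\xi$, $\nu=jc_\delta$, both $X_\pm$ are multiples of an odd Hermite polynomial, provided $\xi_o$ is large. Fix $d$ so small that $X_\pm'(0)\ne0$ in the model case for all $\nu$ in (5.5). By Sturm comparison,
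$$\frac{X_+(0)}{X_+'(0)}-\frac{X_-(0)}{X_-'(0)}$$
is strictly decreasing in $\nu$. In the model case it vanishes at $\nu=jc_\delta$.

Now fix $\omega$ small and let $n$ be large. By continuous dependence, for every element of $\mathcal K$ we have $1/C\le|X_\pm'(0)|\le C$, and the expression above has exactly one zero $\nu$. For this $\nu$, the functions $X_\pm$ are multiples of a single solution $X$, which we normalize by $X'(0)=\kappa$. Put
$$
\vartheta=2\arctan X,\qquad\tilde\delta=\frac{\nu+2j\delta}{2j+1}=\delta_o+\frac{\nu-jc_\delta}{2j+1}.
$$
Then $|\tilde\delta-\delta_o|\le c/8$.

By (5.7), we have $|X|\le C\kappa m^C$ on $I$ and $|X|\ge\kappa m^{1/10}/C$ for $|\xi|\ge\xi_o$. Hence $1+\cos\vartheta=2/(1+X^2)\le C\sigma$. For $|\xi|\ge\xi_o$ we also have $\vartheta'=p\sin\vartheta$, and thus $(1+|X|)|\vartheta'|\le C\min\{|X|,1\}/m$. It follows that
$$\|\vartheta'\|+\|X\vartheta'\|=o(1).\tag{5.8}$$

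*Step 2: the modulus.* Let $z=e^{2s}(h/h(0))^{q-1}$ and $F=h\vartheta'^2+\tilde\delta(1+\cos\vartheta)$, so that $0\le F\le C\sigma$. Let $\tilde h-1$ be the solution in Lemma 5.1 with $\mu=\tilde\delta$.

Part (a) gives $0\le1-\tilde h=O(\kappa^\infty)$. Part (b) and (5.8) give $(1-q)\tilde h_s=\tilde\delta(1+\cos\vartheta)+o(1)$ on $I$, and $(1+z)|\tilde h_s|=O(\kappa^\infty)$ outside $I\cup J$.

On $J$, the function $v=\tilde h_s$ solves
$$\varepsilon^2v_{ss}+(1-qz)v_s-(\tilde\delta+qz_s)v=F_s,$$
and $z_s>0$ there. Since $|\vartheta'|\le C\varepsilon\kappa^{-1}|\sin\vartheta|$ and $|B|\le C/\varepsilon$ on $J$, equation (5.5) yields $F_s=O(\kappa^\infty)$. The maximum principle gives $v=O(\kappa^\infty)$ on $J$. Thus (ii) holds for $\tilde\delta$, $\tilde h$ and $\tilde z=e^{2s}(\tilde h/\tilde h(0))^{q-1}$.

*Step 3: the fixed point.* Set
$$\tilde B=\frac{\tilde z-1}\varepsilon-\frac{2\tilde h'}{\tilde h}+X\vartheta'=\frac{\tilde z-1}\varepsilon+o(1).$$
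We have $\tilde z(0)=1$ and $c_{\tilde\delta}-o(1)\le\tilde z_s/\tilde z\le2+o(1)$. On bounded $\xi$-intervals $\vartheta\to0$, so $\tilde B=c_{\tilde\delta}\xi+o(1)$ there. Hence $(\tilde\delta,\tilde h,\tilde B)\in\mathcal K$ for large $n$.

The map is continuous, by the uniqueness statements in Steps 1 and 2. For fixed $n$ its image is bounded in $\mathbb R\times C^2_{\rm loc}\times C^1_{\rm loc}$, hence relatively compact. The Schauder–Tychonoff theorem gives a fixed point. At a fixed point $\nu=\delta$, so (5.2) and (5.4) hold.

Since $B-c_\delta\xi\to0$ locally uniformly, we have $\delta-jc_\delta\to0$. This proves (i). The remaining claims in (iii) follow from (5.6) and (5.7), because $B$ and $B_o$ differ by $o(1)$ from $(z-1)/\varepsilon$, which is increasing and has bounded $\xi$-derivative on $3I$. ∎

We fix the additive constant in $s$ by $Y=h(0)^{1-q}e^{2s}$. Then $U$ solves (5.1) away from the origin, with $V=V_o:=(n-2)\delta$, and
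$$
\tfrac12\le|U|\le1,\qquad U\neq e,\qquad(1+Y)|U_s|+|U_{ss}|\le C(n).\tag{5.9}
$$
In particular, $U$ is a weak solution in $H^1_{\rm loc}(\mathbb R^n)$.

### 5.3. The linearized system

We linearize (5.1) with respect to $U$ and $\delta$, and project onto a spherical harmonic of degree $l$. With $\Lambda=l(l+n-2)/(n-2)$, this gives
$$
\varepsilon^2\varphi_{ss}+\varphi_s-Y(\beta'(U)\varphi)_s-(\delta+\Lambda)\varphi=\dot\delta(U-e),\tag{5.10}
$$
where $\dot\delta=0$ if $l\ge1$. We call a solution *admissible* if, for some $K>0$,
$$\int(|\varphi|^2+|\varphi_s|^2)\min\{e^{ns},e^{-Ks}\}\,ds<\infty.$$

**Lemma 5.4.** *If $\varphi$ is admissible, then $\varphi$ and $\varphi_s$ are bounded.*

*Proof.* Here constants may depend on $n$, $l$ and $\dot\delta$. As $s\to-\infty$, the coefficients converge exponentially to constants, with one positive characteristic exponent and one below $2-n$. By exponential dichotomy, $(\varphi,\varphi_s)$ is either bounded or grows at least like $e^{(n-2)|s|}$. Admissibility excludes the second case.

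For large $s$, (5.9) gives $\partial_s|\varphi_s|\ge2c_1Y|\varphi_s|-C(1+|\varphi|)$ with $c_1>0$. If $Y|\varphi_s|>C'(1+|\varphi|)$ at some large $s$, with $C'$ large, then this inequality persists. It forces $\partial_s|\varphi_s|\ge c_1Y|\varphi_s|$ from then on, which contradicts admissibility. Hence $|\varphi_s|\le C'(1+|\varphi|)/Y$, and $1/Y$ is integrable at $+\infty$. ∎

Let $\eta,\theta,\dot z$ be the variations of $h,\vartheta,z$ that correspond to $\varphi$. Put $S=\sin\vartheta$ and $\chi=\dot z/\varepsilon-2(\eta/h)'$. Then (5.10) becomes
$$
\mathcal T\theta:=\theta''-B_o\theta'+\Big(\frac\delta h\cos\vartheta-\Lambda\Big)\theta=f:=\chi\vartheta'+\Big(\frac{\delta\eta}{h^2}-\frac{\dot\delta}h\Big)S,\tag{5.11}
$$
$$
\varepsilon^2\eta_{ss}+(1-qz)\eta_s-(\delta+\Lambda)\eta=F:=q\dot zh_s+\eta\vartheta'^2+2h\vartheta'\theta'-\delta\theta S+\dot\delta(h+\cos\vartheta).\tag{5.12}
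$$
We will use $S^2\le C\sigma$ and the following consequence of (5.3):
$$
S''-B_oS'+\frac\delta h\cos\vartheta\,S=-\vartheta'^2S.\tag{5.13}
$$

**Proposition 5.5.** *For large $n$ and all $l\ge4$, every admissible solution of (5.10) vanishes.*

*Proof.* Here $\Lambda\ge4$ and $\dot z=(q-1)z\eta/h$. All estimates are uniform in $\Lambda$. Put
$$Z_\pm=\varepsilon^{-1}\sup_{\pm s\ge0}|\eta|,\qquad Z=\max\{Z_+,Z_-\},\qquad Z'=\|\eta'\|.$$

*Step 1: pointwise bounds.* By Proposition 5.3, the function $(1+z)|\vartheta'|$ is both $o(1)$ and at most $C/m$. Thus $|f|\le C(Z+Z')/m$ and $\|f\|=o(1)(Z+Z')$.

The comparison principle holds for $\mathcal T$ among bounded functions, since $(1+\xi^2)^{1/2}$ is a supersolution. Choose an odd function $\bar\xi(\xi)$ that is concave for $\xi>0$, equals $\xi$ on $\frac12I$, is locally constant outside $I$, and satisfies $\bar\xi''=o(1)$. Then $w=(16+\bar\xi^2)^{-1/2}$ is comparable to $1/m$.

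Since $|B_o|\le(2+o(1))|\xi|+o(1)$ on $I$, we have $\mathcal Tw\le(\frac72-\Lambda)w\le-\Lambda w/8$. Comparison with $w$ and with constants, followed by Lemma 5.2 with $a=h^2$, gives
$$
|\theta|\le\frac{C(Z+Z')}{\Lambda m},\qquad\|\theta\|\le\frac{C\|f\|}\Lambda,\qquad\|\theta'\|\le\frac{C\|f\|}{\sqrt\Lambda}.
$$
In particular $\|F\|\le C(Z+Z')$. Lemma 5.2, applied to (5.12), yields $Z'^2\le C\varepsilon Z(\Lambda\varepsilon Z+Z+Z')$. Therefore
$$
Z'\le C\sqrt{\varepsilon\Lambda}\,Z,\qquad|\theta|\le CZ/m,\qquad\|\theta\|+\|\theta'\|=o(1)Z.\tag{5.14}
$$

*Step 2: an integral bound.* Fix $\tau>0$ with $2\delta_o<2-\tau$. On $2I$, equation (5.2) and Proposition 5.3 (ii) give $h''=o(1)$, and hence $B_o'=2-\delta(1+\cos\vartheta)+o(1)$.

Let $L$ be a large constant. For $|\xi|\ge L$ and $s\in2I$, identity (5.13) shows that the formal adjoint of $\mathcal T$ satisfies
$$
\mathcal T^*|S|=\big(2B_op\cos\vartheta+B_o'-\vartheta'^2-\Lambda\big)|S|\le(2+\tau-\Lambda)|S|.
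$$
We test Kato's inequality $\mathcal T|\theta|\ge-|f|$ with $|S|\zeta$. Here $\zeta$ is a cutoff function that equals $1$ for $L+1\le\pm\xi\le\kappa/\varepsilon$ and is supported in $L\le\pm\xi\le2\kappa/\varepsilon$.

Near the inner end $S=O(\kappa)$. Near the outer end $S=O(\kappa^\infty)$ and $|\theta|\le CZ\varepsilon/\kappa$. So the cutoff errors are $o(1)Z$. Since $\vartheta$ is monotone and of one sign on each tail, $\int|S||\vartheta'|\zeta\,d\xi\le2$. Using (5.14), we obtain
$$
\int_{I\cap\{\pm s>0\}}|S\theta|\,d\xi\le\frac{2|q-1|Z_\pm+CZ'}{\Lambda-2-\tau}+o(1)Z\le\frac{2|q-1|}{2-\tau}Z_\pm+o(1)Z.\tag{5.15}
$$

*Step 3: conclusion.* By (5.14), we have $\int_I|F+\delta\theta S|\,d\xi=o(1)Z$ and $\sup_{\mathbb R\setminus I}|F|=o(1)\varepsilon Z$. Let $q>1$. With $a=2\delta_o/(2-\tau)<1$, Lemma 5.1 (a) and (5.15) give
$$Z_-\le aZ_-+o(1)Z,\qquad Z_+\le a(Z_-+Z_+)+o(1)Z.$$
For $q<1$ the signs are interchanged. In both cases $Z=0$, and then $\theta=0$ by (5.14). ∎

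**Proposition 5.6.** *For large $n$ and $l=0$, the pairs $(\varphi,\dot\delta)$ with $\varphi$ an admissible solution of (5.10) form a space of dimension at most one.*

*Proof.* *Step 1: normalization.* Replace $\varphi$ by $\varphi+aU_s$. Then (5.11) and (5.12) remain valid, with $\dot z=z(2a+(q-1)\eta/h)$. Since $z_s(0)\ne0$, there is a unique $a$ for which $\dot z(0)=0$. With this choice,
$$\dot z=(q-1)z\Big(\frac\eta h-\frac{\eta(0)}{h(0)}\Big).$$
If the new $\eta$ vanishes, then $a=0$. It therefore suffices to show that the single linear condition $\theta'(0)=0$ forces $\eta=\theta=\dot\delta=0$.

Let $K$ be a large constant, to be fixed below, and let $L$ be large depending on $K$. Until $K$ is fixed, constants that may depend on $K$ and $L$ are denoted by $C_L$. Put
$$
Z=|\dot\delta|+\kappa^{-1}\|\eta\|+\|\eta'\|+\kappa^{-1}\max_{|\xi|\le L}(|\theta|+|\theta'|).
$$
Integrating (5.12) from $0$ gives
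$$
\chi=-(1+o(1))\int_0^\xi F\,d\xi+O\big(\|\eta'\|+m\|\eta\|\big)\qquad\text{on }I.\tag{5.16}
$$
Outside $I$ we have $z|p|/\varepsilon\le C/\kappa$, so $|\chi p|\le CZ$ there.

*Step 2: the tails.* For $|\xi|\ge L$ write $\theta=S\rho$. By (5.13),
$$
\rho''-(B_o-2p\cos\vartheta)\rho'=G:=\vartheta'^2\rho+\chi p+\delta\eta/h^2-\dot\delta/h.\tag{5.17}
$$
Let $W$ be even, with $W=1$ on $[-L,L]$ and $W'=(\frac1{20}+K\sigma)W/m$ for $\xi>L$. Put
$$R=\sup_{|\xi|>L}|\rho'|/|W'|.$$
This number is finite. Indeed, $|p|\le C\varepsilon$ for $|s|\ge1$, so $|\rho'|\le C(n,\varphi)e^{C|s|}$, while $W$ grows at least like $e^{|s|/(20\kappa)}$.

We have $|\rho|\le C_LZ+RW$, and $|pW'|\le CW$ if $L^2\ge K$. Hence $|F|\le C_LZ+CR\sigma W$ on $I$. Since $\sigma|\xi|^{1/5}$ and $W$ are nondecreasing in $|\xi|$, formula (5.16) gives $|\chi|\le(C_LZ+CR\sigma W)m$ on $I$. Together with the bound outside $I$, this yields
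$$|G|\le C_LZ+CR\sigma W\qquad\text{for all }|\xi|\ge L.$$

Now integrate (5.17) inwards from $\pm\infty$. The damping coefficient is at least $cm/8$, and $|W'|/W\le cm/16$ if $L$ is large. Therefore
$$
|\rho'|\le\frac{C_LZ+CR\sigma W}m\le\Big(C_LZ+\frac{CR}K\Big)|W'|.
$$
We fix $K=2C$ and then $L$, and conclude that $R\le CZ$.

*Step 3: the modulus is negligible.* On $I$ we have $W\le m^{K+1}$ and $W\le C\kappa^{-10K}m^{1/20}$. It follows that, on $I$,
$$
|\theta|\le C\kappa m^CZ,\qquad|\theta|\le\kappa^{-C}m^{-1/20}Z,\qquad|F|\le C\|\eta\|+\big(C\sigma W+O(\kappa^\infty)\big)Z.\tag{5.18}
$$
Outside $I$ we have $\cos\vartheta\le-\frac12$ and $f=O(\kappa^\infty)Z$. The maximum principle and (5.18) give $\theta=O(\kappa^\infty)Z$ there.

Lemma 5.2 gives $\|\theta'\|\le\kappa^{-C}Z$. Thus $F=O(\kappa^\infty)Z$ outside $I$, and $\|F\|\le\kappa^{-C}Z$. Lemma 5.1 (a) yields $\|\eta\|\le C\kappa\|\eta\|+O(\kappa^\infty)Z$. Using Lemma 5.2 once more, we obtain
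$$\|\eta\|+\|\eta'\|=O(\kappa^\infty)Z.$$

*Step 4: the limit.* Suppose that $Z=1$ along a sequence $n\to\infty$. Along a subsequence, $\dot\delta\to d$ and $\theta/\kappa\to\Theta$ in $C^1_{\rm loc}$. By Step 3, $(d,\Theta)\ne(0,0)$ and $\Theta$ has polynomial growth. Moreover, $\Theta'(0)=0$.

Locally $F\to2d$, so $\chi\to-2d\xi$ by (5.16). Hence (5.11) becomes
$$\Theta''-c\xi\Theta'+\delta_o\Theta=-2d\,(2\xi P'+P).$$
Multiply by $Pe^{-c\xi^2/2}$ and integrate. Since $\xi P'-jP$ has degree less than $j$, we get $d(2j+1)\int P^2e^{-c\xi^2/2}=0$. So $d=0$, and $\Theta$ is a multiple of $P$. Since $\Theta'(0)=0$, it vanishes, which is a contradiction. Thus $Z=0$ for large $n$, and the claim follows. ∎

## 6. Discontinuity at the lateral boundary

Given $\gamma<1$, fix $j$ with $\delta_o>\gamma$. Then fix any $n$ so large that the results of Section 5 hold and $V_o>\gamma(n-1)$. From now on constants may depend on $n$.

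All maps in this section are invariant under permutations and sign changes of the coordinates of $y$. Invariant polynomials are symmetric in $y_1^2,\dots,y_n^2$, so there are no invariant spherical harmonics of degree $1$, $2$ or $3$.

### 6.1. Local uniqueness of the profile

Consider the solutions $(\varphi,\dot V)$ of the linearization of (5.1) at $(U,V_o)$ for which $(|\varphi|+|\nabla\varphi|)(1+|y|)^{-K}\in L^2$ for some $K$. By Propositions 5.5 and 5.6, they are radial and form a space of dimension at most one. If $\varphi=0$ in $B_1$, then $\dot V=0$ and $\varphi\equiv0$.

We can therefore fix a bounded linear functional $\ell$ on $L^2(B_1)$ such that, on this space, $\ell(\varphi)=0$ implies $(\varphi,\dot V)=0$.

**Lemma 6.1.** *There are $R_o\ge1$, $R_1\ge R_o$ and $d_o>0$ with the following property. Put*
$$d(v,V)=\|v-U\|_{L^2(B_{R_o})}+|V-V_o|,$$
*and let $R_1\le R\le\infty$. Suppose that $v$ solves (5.1) in $B_R$ with parameter $V$, that $|v|\le2$, and that $v=U$ on $\partial B_R$ if $R<\infty$. If $\ell(v-U)=0$ and $d(v,V)\le d_o$, then $(v,V)=(U,V_o)$.*

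*For finite $R\ge R_1$, the linearization of this problem has only the trivial solution.*

*Proof.* Let $\varphi=v-U$, $b=\beta(v)-\beta(U)$ and $\zeta=(1+|y|^2)^{-K/2}$ with $K>n$. Test the difference of the two equations with $\varphi\zeta$. For $R=\infty$ we insert a radially decreasing cutoff function, whose contribution to the drift term has a favorable sign.

Since $\nabla\mathfrak b[U,v]=b\cdot\nabla\varphi+(b-\beta'(U)\varphi)\cdot\nabla U$, twice the drift term equals
$$
-\int\mathfrak b[v,U]\operatorname{div}(y\zeta)+\int(b-\beta'(U)\varphi)\cdot(y\cdot\nabla U)\,\zeta.
$$
By (2.1) and (5.9), the second integral is bounded by $C\int|\varphi|^2\zeta$, with $C$ independent of $K$. In the first integral,
$$-\operatorname{div}(y\zeta)=\Big(\frac{K|y|^2}{1+|y|^2}-n\Big)\zeta.$$
Choose first $K$ and then $R_o$ large. For $V\ge V_o/2$, the potential term absorbs the term containing $V-V_o$ by Young's inequality, and we obtain
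$$
\int_{B_R}\big(|\nabla\varphi|^2+|\varphi|^2\big)\zeta\le C\,d(v,V)^2.\tag{6.1}
$$

If the first claim fails, there are solutions with $R_k\to\infty$ and $0<d_k=d(v_k,V_k)\to0$. By (6.1), a subsequence of $(\varphi_k,V_k-V_o)/d_k$ converges, strongly in $L^2_{\rm loc}$, to a nonzero pair $(\varphi,\dot V)$. By (2.1), this pair solves the linearized system. It also satisfies the weighted bound and $\ell(\varphi)=0$, which is impossible.

The second claim follows in the same way, with $\frac12\beta'(U)\varphi\cdot\varphi$ in place of $\mathfrak b$. ∎

We decrease $d_o$ so that $d_o<\|U-e\|_{L^2(B_{R_o})}$ and $V_o-d_o>\gamma(n-1)$.

### 6.2. The cones

For $k\in\mathbb N$, project the points $\{i\in\mathbb Z^n:\max_l|i_l|=k\}$ radially onto $S^{n-1}$. Call the images $a_i$, and let $m_i$ be the measures of their Voronoi cells. Let $D_i$ be geodesic balls around $a_i$ with disjoint closures and a common radius comparable to $1/k$. The functions
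$$f_k=\sum_im_i\frac{\chi_{D_i}}{|D_i|}$$
are uniformly bounded and converge weakly\* to $1$.

Let $\Gamma_k$ be the solution of $-\Delta_{S^{n-1}}\Gamma_k=\sum_im_i\delta_{a_i}-f_k$ that is radial in each $D_i$ and zero elsewhere. In each $D_i$ it decreases from $+\infty$ to $0$, and $\|\Gamma_k\|_{L^1}\le Ck^{-2}$. For $0\le A\le2V_o$ define
$$
w_A=(1-A\Gamma_k)_+,\qquad\mathcal C_A=\{y\ne0:w_A(y)>0\},
$$
where $w_A$ is extended homogeneously of degree zero and $w_0=1$. For $A>0$, the complement of $\mathcal C_A$ is a union of circular cones as in Theorem 1.2, and
$$
-\Delta w_A=Af_k|y|^{-2}\qquad\text{in }\mathcal C_A.\tag{6.2}
$$
Testing with $w_A$ shows that $w_A$ is bounded in $H^1(S^{n-1})$. Hence $w_{A_k}\rightharpoonup1$ in $H^1(S^{n-1})$ as $k\to\infty$, for any choice of $A_k$.

Let $\lambda_k$ be the first eigenvalue of $\mathcal C_{A_k}\cap S^{n-1}$, with normalized eigenfunction $\phi_k\ge0$. Then $\lambda_k\int\phi_kw_{A_k}=A_k\int f_k\phi_k$. If $\lambda_k$ is bounded along a subsequence, then $\phi_k$ is compact in $L^2$ along it. It follows that
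$$\liminf_{k\to\infty}(\lambda_k-A_k)\ge0.\tag{6.3}$$

### 6.3. A degree argument

For $t\in[0,1]$ and $R<\infty$, consider the problem
$$
\begin{cases}
\Delta v-(1-t)V|y|^{-2}(v-e)=\frac12\,y\cdot\nabla\beta(\pi v)&\text{in }B_R\cap\mathcal C_{tV},\\
v=e&\text{in }B_R\setminus\mathcal C_{tV},\\
v=e+w_{tV}(U-e)&\text{on }\partial B_R.
\end{cases}\tag{6.4}
$$
Here $\pi$ is the projection onto the closed disc of radius $2$.

Every solution $v\in H^1(B_R)$ satisfies $|v|\le2$. To see this, test with $(|v|-2)_+v/|v|$. The drift term is a multiple of $\int\operatorname{div}(y(|v|-2)_+)=0$, and the potential term has a favorable sign. Thus $\pi v=v$. Testing with $(v-e)\zeta^2$ for a cutoff function $\zeta$ gives local $H^1$ bounds that are independent of $k$, $t$ and $R$.

**Lemma 6.2.** *There are $k_o$ and $R_2\ge R_1$ such that, for $k\ge k_o$, $R\ge R_2$ and $t\in[0,1]$, no solution of (6.4) satisfies both $\ell(v-U)=0$ and $d(v,V)=d_o$.*

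*Proof.* Otherwise there is a sequence of such solutions with $k,R_k\to\infty$, $t_k\to t$ and $V_k\to V$. We may assume that $v_k\to v$ weakly in $H^1_{\rm loc}(\mathbb R^n)$ and strongly in $L^2_{\rm loc}$.

Following [CM], we test with $w_k\psi$, where $w_k=w_{t_kV_k}$ and $\psi\in C_0^\infty(\mathbb R^n\setminus\{0\},\mathbb R^2)$. Since $y\cdot\nabla w_k=0$, only one term contains $\nabla w_k$. By (6.2), it equals
$$
\int\psi\cdot(\nabla v_k\nabla w_k)=t_kV_k\int\frac{f_k\,\psi\cdot(v_k-e)}{|y|^2}-\int(v_k-e)\cdot(\nabla\psi\nabla w_k).
$$
This converges to $tV\int|y|^{-2}\psi\cdot(v-e)$. Hence $v$ solves (5.1) with parameter $V$, first away from the origin and then in $\mathbb R^n$, since a point has zero capacity. Moreover, $\ell(v-U)=0$ and $d(v,V)=d_o$. This contradicts Lemma 6.1. ∎

**Proposition 6.3.** *For $k\ge k_o$ and $R\ge R_2$, problem (6.4) with $t=1$ has a solution with $d(v,V)<d_o$.*

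*Proof.* For $v\in L^2(B_R)$, let $\mathcal S_t(v,V)$ solve the linear problem obtained from (6.4) by freezing its right-hand side. It is bounded in $H^1(B_R)$.

It also depends continuously in $L^2$ on $(t,v,V)$. Indeed, let $A_i\to A$. Weak limits of functions in $H_0^1(B_R\cap\mathcal C_{A_i})$ vanish outside $\mathcal C_A$, and so belong to $H^1_0(B_R\cap\mathcal C_A)$. Conversely, test functions in $B_R\cap\mathcal C_A$ whose supports avoid the axes of the cones are admissible for large $i$. They are dense, also when $A=0$, because $n\ge3$.

Consider the compact perturbation of the identity
$$\mathcal H_t(v,V)=\big(v-\mathcal S_t(v,V),\ \ell(v-U)\big)$$
on the bounded open set $\mathcal O$ of invariant pairs with $d(v,V)<d_o$ and $\|v\|_{L^2(B_R)}<3|B_R|^{1/2}$. By Lemma 6.2 and the bound $|v|\le2$, it has no zeros on $\partial\mathcal O$.

By Lemma 6.1, the only zero of $\mathcal H_0$ is $(U,V_o)$. The map $\mathcal H_0$ is Fréchet differentiable there. In fact, the remainder $\beta(\pi(U+\varphi))-\beta(U)-\beta'(U)\varphi$ is bounded by $C\min\{|\varphi|,|\varphi|^2\}$. After division by $\|\varphi\|_{L^2}$ it therefore tends weakly to zero in $L^2$, and the linear solution operator is compact.

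The derivative is injective by Lemma 6.1. Hence the Leray–Schauder degree of $\mathcal H_0$ on $\mathcal O$ is $\pm1$, and so is that of $\mathcal H_1$. ∎

### 6.4. Proof of Theorem 1.2

By (6.3), we can fix $k\ge k_o$ such that the first eigenvalue of $\mathcal C_V\cap S^{n-1}$ exceeds $\gamma(n-1)$ whenever $|V-V_o|\le d_o$.

Let $R\to\infty$ in Proposition 6.3. Along a subsequence we obtain $V$ and $v\in H^1_{\rm loc}(\mathbb R^n)$ with $|v|\le2$ and $d(v,V)\le d_o$, such that
$$
\Delta v=\tfrac12\,y\cdot\nabla\beta(v)\quad\text{in }\mathcal C:=\mathcal C_V,\qquad v=e\quad\text{outside }\mathcal C.
$$
By the choice of $d_o$, we have $v\not\equiv e$.

Each component of $v$ solves a scalar equation $\Delta v_i=\operatorname{div}F+F_o$ with locally bounded $F,F_o$ and constant boundary values. Since $\mathcal C$ satisfies a uniform exterior cone condition, such solutions are locally Hölder continuous up to the boundary [GT, Theorem 8.29]. Thus $v\in C(\overline{\mathcal C})$.

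The map $u(x,t)=v(x/\sqrt{T-t})$ solves the system in $\mathcal C\times(-\infty,T)$ and equals $e$ on $\partial\mathcal C$. Identity (2.2) with $a=e$ bounds its local energy uniformly up to time $T$. Hence $u\in L^2(0,T;H^1(\mathcal C\cap B_R))$ for every $R$.

Away from the vertex, $\partial\mathcal C$ is smooth. By Lemma 3.2 and Remark 4.1, $u$ extends continuously to $(\overline{\mathcal C}\times[0,T])\setminus\{(0,T)\}$.

Let $\Omega=\mathcal C\cap B_1$ and $g=e+(1-\zeta)(u-e)$, where $\zeta$ is a smooth cutoff function that equals $1$ near $(0,T)$ and has small support. Then $g\in C(\overline{\Omega_T})\cap L^2(0,T;H^1(\Omega))$, and $u$ is a bounded weak solution with initial and lateral datum $g$.

Finally, choose $y\in\mathcal C$ with $v(y)\ne e$. Then $u(y\sqrt{T-t},t)=v(y)$ and $u(0,t)=e$ for all $t<T$, so $u$ is discontinuous at $(0,T)$. By scaling, the quantity in (1.3) is a positive constant for small $r$. ∎
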